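\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{times}
\usepackage{mathrsfs}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Bounded}{\mathfrak{B}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fQ}{\mathfrak{Q}}
\newcommand{\sU}{\mathscr{U}}
\newcommand{\Supp}{\operatorname{Supp}}
\renewcommand{\le}{\leqslant}

\begin{document}

\title{A short proof that the Paschke dual is a sheaf}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $C_0(X)$ be represented on a Hilbert space $H$, where $X$ is locally compact and metrizable. We write $f$ both for a function and for the operator representing it, and $S\sim T$ when $S-T$ is compact. The \emph{pseudolocal} operators are those with $fT\sim Tf$ for all $f\in C_0(X)$, and the \emph{locally compact} ones are those with $fT\sim 0\sim Tf$. The quotient of the first algebra by the second is the Paschke dual $\fQ(X)$. For ample representations its $K$-theory is the $K$-homology of $X$, up to a shift of degree~\cite{Pa,HR}.

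Roe and Siegel~\cite[Theorem 3.6]{RS} proved that $U\mapsto\fQ(U)$ is a sheaf of $C^*$-algebras, and that this remains true when the operators are controlled by a coarse structure. This note gives a simpler proof of their theorem in the same generality.

Their proof, the only one we know of, has three stages. A truncation and a limit argument first show that a locally compact limit of controlled pseudolocal operators is also a limit of controlled locally compact operators~\cite[Lemma 3.3]{RS}. Next, compression to an open subset is shown to be multiplicative on the quotient~\cite[Lemma 3.5]{RS}. Finally, uniqueness and gluing are verified by two more partition of unity arguments. The first stage is needed in each of the three later verifications.

We keep the Hilbert space fixed while the open set shrinks. Restriction is then induced by an inclusion of algebras, so it is automatically multiplicative. Unions of open sets correspond to intersections of algebras, and this gives both uniqueness and the pseudolocality of a glued operator. What remains is a statement of Chinese remainder type, Lemma~\ref{patch}, which rests on one computation. The same lemma deals with the coarse structure, because a $*$-homomorphism of $C^*$-algebras has closed range. Thus the first two stages of the original proof are not needed, and one infinite operator sum is formed instead of two. The two lemmas just quoted, and the fact that $\fQ$ is independent of the coarse structure, come out as consequences.

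The ingredients have precedents. The sum in Lemma~\ref{patch} is the gluing formula of~\cite{RS}, a variant of the truncation in~\cite[Lemma 12.3.2]{HR}. Restricting a representation to an ideal without changing the Hilbert space is familiar from excision in $K$-homology~\cite[Chapter 5]{HR}. Schick and Seyedhosseini~\cite[Section 2]{SS} observed, for proper metric spaces, that the quotient of the \emph{uncompleted} controlled algebras is already a $C^*$-algebra. Our contribution is to apply that idea to an arbitrary open cover on a fixed Hilbert space, so that one lemma yields the whole theorem. None of these earlier results is assumed.

\section{Sheaves and controlled operators}

This section recalls the definitions needed to state the theorem.

\begin{definition}\label{sheafdef}
Let $\fA$ be a presheaf of $C^*$-algebras on $X$, and let $\sU=\{U_j\}$ be a family of open sets with union $U$. Write $\fA(\sU)$ for the $C^*$-algebra, with the supremum norm, of bounded families $a_j\in\fA(U_j)$ such that $a_i$ and $a_j$ have the same restriction to $U_i\cap U_j$ for all $i,j$. We call $\fA$ a \emph{sheaf} if $\fA(\emptyset)=0$ and the restriction map $\fA(U)\to\fA(\sU)$ is always an isometric bijection.
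\end{definition}

This is the notion of Ara and Mathieu~\cite{AM}. In the terms of~\cite[Definition 2.3]{RS}, injectivity is the uniqueness axiom, surjectivity is the gluing axiom, and isometry is the norm bound on the glued section.

A \emph{coarse structure} on $X$ is a family of subsets of $X\times X$, called \emph{controlled}, which contains the diagonal and is closed under subsets, finite unions, transposition and composition. We fix one that is \emph{weakly compatible} with the topology: there is an open cover $\mathscr B$ of $X$ for which
\[ E=\bigcup_{B\in\mathscr B}B\times B \]
is controlled. The theory without control is the case in which every subset is controlled. Neither $X$ nor $H$ need be separable, and the representation may be degenerate.

For open $U\subseteq X$ we regard $C_0(U)$ as an ideal of $C_0(X)$. The spectral projection $P_U$ of $U$ is the projection onto the closed span of $C_0(U)H$, so $P_Uf=f=fP_U$ for $f\in C_0(U)$. Operators on $P_UH$ are extended by zero to $H$. Such an operator $T$ is \emph{controlled} if, for some controlled set $S$, we have $fTg=0$ whenever $f,g\in C_c(U)$ and $\Supp f\times\Supp g$ misses $S$. By approximation, using $C_0(U)$ here gives the same notion. The controlled operators form a $*$-algebra.\footnote{This is standard, and only products need comment. Let $T_1,T_2$ be controlled by $S_1,S_2$, and let $\Supp f\times\Supp g$ miss $S_1\circ E\circ S_2$. If $B\in\mathscr B$ and $h,h'\in C_c(B\cap U)$, then $fT_1h=0$ or $h'T_2g=0$, so $fT_1hh'T_2g=0$. The products $hh'$ span a dense subspace of $C_0(U)$, whose strong closure contains $P_U$. Hence $fT_1T_2g=0$.}

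\begin{definition}\label{qdef}
Let $\fD_c(U)$ and $\fC_c(U)$ consist of the controlled operators on $P_UH$ that are, respectively, pseudolocal and locally compact for the action of $C_0(U)$. Let $\fD(U)$ and $\fC(U)$ be their norm closures, and put $\fQ(U)=\fD(U)/\fC(U)$. For $V\subseteq U$, the \emph{restriction} $\fQ(U)\to\fQ(V)$ is given by $[T]\mapsto[P_VTP_V]$.
\end{definition}

Besides the Stone--Weierstrass theorem, we shall use two textbook facts. Every open cover of a metrizable space has a subordinate locally finite partition of unity~\cite{St}. A $*$-homomorphism between $C^*$-algebras has closed range, and is isometric if it is injective~\cite[Section 3.1]{Mu}.

\section{Symbols on a fixed Hilbert space}

For each open set $U$ consider, on all of $H$ and with no control condition,
\begin{align*}
\fD_H(U)&=\{T\in\Bounded(H): fT\sim Tf\text{ for all }f\in C_0(U)\},\\
\fC_H(U)&=\{T\in\Bounded(H): fT\sim0\sim Tf\text{ for all }f\in C_0(U)\}.
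\end{align*}
The second is a closed ideal in the first; call the quotient $\fQ_H(U)$. Both algebras grow as $U$ shrinks. So $\fQ_H$ is a presheaf of unital $C^*$-algebras, with restriction maps $[T]\mapsto[T]$, and $\fQ_H(\emptyset)=0$.

Fix a family $\sU=\{U_j\}$ of open sets with union $U$. The conditions defining these algebras are linear and closed in $f$, and the spaces $C_c(U_j)$ span a dense subspace of $C_0(U)$ by the Stone--Weierstrass theorem. Hence
\begin{equation}\label{cap}
\fD_H(U)=\bigcap_j\fD_H(U_j),\qquad \fC_H(U)=\bigcap_j\fC_H(U_j).
\end{equation}

\begin{lemma}\label{patch}
Let $T_j\in\fD_H(U_j)$ be a bounded family with $T_i-T_j\in\fC_H(U_i\cap U_j)$ for all $i,j$. Then there is $T\in\fD_c(U)$ with $T-T_k\in\fC_H(U_k)$ for all $k$.
\end{lemma}

\begin{proof}
Choose nonnegative functions $\psi_\alpha\in C_c(U)$ with $\sum\psi_\alpha^2=1$ on $U$, whose supports are locally finite in $U$, each lying in some $U_{j(\alpha)}$ and in some member of $\mathscr B$. The map $W\colon H\to\bigoplus_\alpha H$, $\xi\mapsto(\psi_\alpha\xi)_\alpha$, is a contraction, so
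\[ T=W^*\Bigl(\bigoplus_\alpha T_{j(\alpha)}\Bigr)W=\sum_\alpha\psi_\alpha T_{j(\alpha)}\psi_\alpha \]
is a bounded operator, the sum converging strongly. Each term is an operator on $P_UH$ controlled by $E$, and therefore so is $T$.

Let $f\in C_c(U_k)$. Then $f\psi_\alpha$ belongs to $C_c(U_k\cap U_{j(\alpha)})$ and is zero for all but finitely many $\alpha$. Hence
\[ fT=\sum_\alpha f\psi_\alpha T_{j(\alpha)}\psi_\alpha
\sim\sum_\alpha f\psi_\alpha T_k\psi_\alpha
\sim\sum_\alpha T_kf\psi_\alpha^2=T_kf\sim fT_k. \]
The same applies to the adjoint family, so $T-T_k\in\fC_H(U_k)$. In particular $T$ lies in every $\fD_H(U_k)$, and so it is pseudolocal over $U$ by~\eqref{cap}.
\end{proof}

The inclusions $\fD(U)\subseteq\fD_H(U_j)$ and $\fC(U)\subseteq\fC_H(U_j)$ induce a $*$-homomorphism
\[ \iota_\sU\colon\fQ(U)\to\fQ_H(\sU),\qquad [T]\mapsto([T])_j. \]

\begin{proposition}\label{iso}
The map $\iota_\sU$ is an isomorphism.
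\end{proposition}

\begin{proof}
Consider the $*$-homomorphism $\fD_c(U)\to\fQ_H(\sU)$ given by $T\mapsto([T])_j$. It is onto by Lemma~\ref{patch}, since a bounded family of classes has a bounded family of representatives. Its kernel is $\fC_c(U)$ by~\eqref{cap}. We therefore have a $*$-homomorphism
\[ s\colon\fQ_H(\sU)\cong\fD_c(U)/\fC_c(U)\longrightarrow\fQ(U) \]
with dense range and with $\iota_\sU\circ s=\mathrm{id}$. Its domain and target are $C^*$-algebras, so its range is closed. Thus $s$ is onto, and is inverse to $\iota_\sU$.
\end{proof}

\begin{theorem}[Roe--Siegel]\label{main}
For every weakly compatible coarse structure on $X$, the algebras $\fQ(U)$ and the restriction maps of Definition~\ref{qdef} form a sheaf of unital $C^*$-algebras.
\end{theorem}

\begin{proof}
Applied to the cover of $U$ by itself, Proposition~\ref{iso} gives an isomorphism $\iota_U\colon\fQ(U)\to\fQ_H(U)$. For any cover $\sU$ of $U$, the restriction map $\fQ_H(U)\to\fQ_H(\sU)$ equals $\iota_\sU\circ\iota_U^{-1}$. It is therefore an isomorphism, and hence isometric. So $\fQ_H$ is a sheaf.

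It remains to match the restriction maps. For $V\subseteq U$, $T\in\fD(U)$ and $f\in C_0(V)$,
\[ f(T-P_VTP_V)=fT(1-P_V)\sim Tf(1-P_V)=0, \]
and likewise for $T^*$. Thus $T-P_VTP_V\in\fC_H(V)$. Since compression also preserves control, it maps $\fD(U)$ into $\fD(V)$ and $\fC(U)$ into $\fC(V)$, and the isomorphisms $\iota_U,\iota_V$ carry it to the restriction map of $\fQ_H$. Hence $\fQ$ is a presheaf isomorphic to the sheaf $\fQ_H$.
\end{proof}

\subsection{Independence of the coarse structure}
The definition of $\fQ_H$ does not mention the coarse structure. So the proof also gives Proposition~3.9 of~\cite{RS}, with no discussion of stalks, together with Lemma~3.3 of that paper for the modules $P_UH$.

\begin{corollary}
Forgetting the coarse structure is an isomorphism from $\fQ$ to the corresponding sheaf defined without control. Moreover, $\fD(U)\cap\fC_H(U)=\fC(U)$ for every open set $U$.
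\end{corollary}

\begin{proof}
The forgetful map commutes with the isomorphisms of the two sheaves onto $\fQ_H$. The second assertion is the injectivity of $\iota_U$.
\end{proof}

\begin{remark}
Mart\'inez and Vigolo~\cite{MV} prove a related intersection formula by means of approximate units. Theirs does not require pseudolocality, and concerns discrete modules over coarsely locally finite spaces.
\end{remark}

\subsection{Appendix}
Metrizability entered only through the choice of the functions $\psi_\alpha$. This one global step cannot be replaced by a purely local argument, because gluing can fail over a locally compact, locally metrizable Hausdorff space. The example uses the classical space of Mr\'owka~\cite{Mr} and the counting argument familiar from Jones's lemma on normal spaces.

Let $\mathscr A$ be a family of $\mathfrak c=2^{\aleph_0}$ infinite subsets of $\mathbb N$, covering $\mathbb N$ and having finite pairwise intersections. Let $X=\mathbb N\sqcup\mathscr A$, where the points of $\mathbb N$ are isolated and each $U_A=A\cup\{A\}$ is an open copy of the one-point compactification of $A$. Let $C_0(X)$ act on $\ell^2(\mathbb N)$ by multiplication, and impose no control.

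A continuous function on $U_A$ acts on $\ell^2(A)$ as a scalar plus a compact operator, so $\fQ(U_A)$ is the Calkin algebra. For $A\ne B$ the set $U_A\cap U_B$ is finite, so $\fQ(U_A\cap U_B)=0$. Every choice of $a_A\in\{0,1\}\subseteq\fQ(U_A)$ is thus a bounded compatible family. There are $2^{\mathfrak c}$ such choices and only $\mathfrak c$ bounded operators on $\ell^2(\mathbb N)$, so some of these families do not glue.

\end{document}
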